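\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amscd,amsthm}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{coro}[lem]{Corollary}
\newtheorem*{thm2}{Theorem}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Spin}{\mathbf{Spin}}
\renewcommand{\O}{\mathbf{O}}
\newcommand{\SO}{\mathbf{SO}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Mu}{\boldsymbol{\mu}}
\newcommand{\Inv}{\mathit{Inv}}

\title{An elementary proof of Guillot's exact sequences\\ for cohomological invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Guillot found exact sequences relating the mod $2$ cohomological invariants of orthogonal and spin groups in three consecutive dimensions. We prove them by moving a vector along a straight line in a quadratic space. The only global input is Faddeev's theorem on the Galois cohomology of $K(x)$.
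\end{abstract}

\section{Introduction}

{\em Throughout, $k$ is a field of characteristic different from $2$, and every field is an extension of $k$. We write $K_s$ for a separable closure of $K$ and $H^*(K)$ for Galois cohomology with coefficients in $\Z/2$. The class of $t\in K^\times$ in $H^1(K)$ is denoted by $(t)$.}

\subsection{Invariants of orthogonal and spin groups}

Let $G$ be a smooth affine group over $k$. A {\em cohomological invariant} of $G$ attaches a class in $H^*(K)$ to each $G$-torsor over each field $K$, compatibly with isomorphisms of torsors and homomorphisms of fields over $k$. These invariants form an $H^*(k)$-algebra $\Inv(G)$; the standard reference is \cite{serre}.

For the split groups $\O_n$, $\SO_n$ and $\Spin_n$, a torsor is a quadratic space, possibly with additional structure. Choosing an anisotropic vector splits off a line, and this embeds the invariants in dimension $n$ into those of a smaller group, as observed by Garibaldi \cite{skip}. Guillot \cite{guillot} identified the image of the embedding as the kernel of a residue map.

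His proof, the only one I know, goes through an equivariant version of Rost's Chow groups with coefficients \cite{rost}. It uses Totaro's description of $\Inv(G)$ as such a Chow group, a K\"unneth formula deduced from Rost's spectral sequence, the structure of the stabilizer of an isotropic vector, and computations of $CH^1BG$. None of these is needed below.

\subsection{Results}

We prove Guillot's theorem over every field $k$ as above (it is Theorem \ref{thm:main} in the text).

\begin{thm2}[Guillot]
For every $n\ge 2$ there are exact sequences
$$\begin{CD}
0 @>>> \Inv(\O_n) @>>> \Inv(\Z/2\times\O_{n-1}) @>r>> \Inv(\O_{n-2}),\\
0 @>>> \Inv(\SO_{2n}) @>>> \Inv(\Z/2\times\SO_{2n-1}) @>r>> \Inv(\SO_{2n-2}),\\
0 @>>> \Inv(\Spin_{2n}) @>>> \Inv(\Z/2\times\Spin_{2n-1}) @>r>> \Inv(\Spin_{2n-2}).
\end{CD}$$
In each row, every restriction to the last group of an invariant of the first group lies in the image of $r$.
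\end{thm2}

An element $a$ of the middle term is a function $a(T,v)$ of a torsor $T$ and an anisotropic vector $v$ in its quadratic space. A torsor under the last group is a torsor $T$ with a hyperbolic pair $(e,f)$. We put
$$r(a)(T,e,f)=\text{the residue of } a(T,e+sf) \text{ at } s=0.$$
When $r(a)=0$, the function $a(T,-)$ has no residue along a general line, so it is constant there. Hence $a(T,v)$ does not depend on $v$, which is the assertion of exactness.

The first arrow needs a comment. In \cite{guillot} the factor $\Z/2$ is generated by $-Id$. When $n$ is odd, the two lifts of $-Id$ to $\Spin_{2n}$ have order $4$, so that description does not apply literally. We therefore restrict to $\Mu_4\times\Spin_{2n-1}$ and show that this group has the same invariants as $\Z/2\times\Spin_{2n-1}$. In all other cases our arrow is the restriction to Guillot's subgroup.

Several ideas are borrowed. Taking a residue along the isotropic cone is Guillot's idea, and so is deducing the last assertion from a product formula. Evaluating an invariant over $K(x)$ and applying Faddeev's theorem is Serre's method for $\Z/2$ in \cite{serre}. Step 2 below checks by hand a special case of Rost's compatibility theorem \cite[\S 11]{serre}, which Pirisi \cite{pirisi} turned into the definition of invariants of stacks. The comparison of $\Mu_4$ with $\Mu_2$ is known, and is used for instance by Rigby \cite{rigby}; we include a proof.

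\subsection{Organization of the paper}

Section \ref{sec:res} recalls three facts on residues and derives a criterion for a function on the line to be constant. Section \ref{sec:vec} describes torsors in terms of vectors and proves the theorem.

\smallskip
\noindent{\em Notations \& Conventions.} We identify $\Z/2$ with $\Mu_2$. A torsor or a cohomology class keeps its name after extension of scalars. Quadratic forms are nondegenerate, with polar form $b(u,v)=q(u+v)-q(u)-q(v)$. A vector $v$ is {\em anisotropic} if $q(v)\ne0$, and then $\tau_v$ is the associated reflection. A {\em hyperbolic pair} $(e,f)$ satisfies $q(e)=q(f)=0$ and $b(e,f)=1$.

\section{Residues}\label{sec:res}

\subsection{Basic properties}\label{sub:facts}

A discrete valuation $\nu$ on a field $F$, trivial on $k$ and with residue field $\kappa$, has a residue map $\partial_\nu:H^i(F)\to H^{i-1}(\kappa)$. For the $s$-adic valuation of $K((s))$ we write simply $\partial$. We shall use the following classical facts \cite[\S\S 7--9]{serre}.

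\begin{enumerate}
\item Every class in $H^*(K((s)))$ is uniquely of the form $\alpha+(s)\beta$ with $\alpha,\beta\in H^*(K)$, and its residue is $\beta$. In particular $H^*(K)$ injects into $H^*(K((s)))$, and so, by induction, into $H^*(K(x_1,\dots,x_m))$.
\item If $(F',\nu')$ extends $(F,\nu)$ with ramification index $\epsilon$, then $\partial_{\nu'}\alpha=\epsilon\,\partial_\nu\alpha$ for $\alpha\in H^*(F)$, in the cohomology of the residue field of $\nu'$.
\item (Faddeev.) A class in $H^*(K(x))$ whose residue vanishes at every irreducible polynomial of $K[x]$ comes from $H^*(K)$.
\end{enumerate}

Since $2$ is invertible, every power series with constant term $1$ is the fourth power of another such series.

\subsection{Functions on the affine line}

\begin{lem}\label{lem:line}
Let $\Delta\in K[x]$ be nonzero. Suppose given a class $\phi(y)\in H^*(E)$ for every extension $E/K$ and every $y\in E$ with $\Delta(y)\neq0$, compatibly with $K$-homomorphisms of fields. Assume that, for all $E$ and all $y\in E$,
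\begin{itemize}
\item[(a)] $\phi(y+s)=\phi(y)$ in $H^*(E((s)))$ if $\Delta(y)\ne0$;
\item[(b)] $\partial\phi(y+s)=0$ if $\Delta(y)=0$.
\end{itemize}
Then $\phi$ takes the same value at all $y\in K$ with $\Delta(y)\ne0$.
\end{lem}

\begin{proof}
Let $\pi\in K[x]$ be irreducible, and let $y$ be the class of $x$ in $E=K[x]/(\pi)$. The embedding $K(x)\to E((s))$ given by $x\mapsto y+s$ takes $\phi(x)$ to $\phi(y+s)$, whose residue is zero by (a) or (b). The $s$-adic valuation extends the $\pi$-adic one and has the same residue field. The ramification index is the multiplicity of $y$ as a root of $\pi$. This is $1$ or a power of the characteristic, so it is odd, and (2) gives $\partial_\pi\phi(x)=0$.

By (3), $\phi(x)$ is a class $c\in H^*(K)$. For $y\in K$ with $\Delta(y)\ne0$ we get $\phi(y)=\phi(y+s)=c$ over $K((s))$. By (1), $\phi(y)=c$ over $K$.
\end{proof}

\begin{coro}\label{coro:mu4}
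For any smooth affine group $G$, the squaring map $\Mu_4\to\Mu_2$ induces an isomorphism $\Inv(\Mu_2\times G)\to\Inv(\Mu_4\times G)$.
\end{coro}

\begin{proof}
On torsors, squaring induces the surjection $K^\times/K^{\times4}\to K^\times/K^{\times2}$. So we must show that, for $a\in\Inv(\Mu_4\times G)$ and a $G$-torsor $P$ over $K$, the value $a(t,P)$ depends only on the square class of $t\in K^\times$.

Put $\gamma=\partial a(s,P)\in H^*(K)$, and apply the lemma to $\Delta=x$ and $\phi(y)=a(y,P)-(y)\gamma$. Condition (a) holds because $1+s/y$ is a fourth power, and (b) holds by the choice of $\gamma$. Thus $a(t,P)=a(1,P)+(t)\gamma$.
\end{proof}

\section{Torsors with a marked vector}\label{sec:vec}

\subsection{The dictionary}\label{sub:dict}

Let $G_m$ be $\O_m$ with $m\ge2$, or else $\SO_m$ or $\Spin_m$ with $m\ge4$ even. It acts on the $m$-dimensional space $(V,q)$ which is the orthogonal sum of planes spanned by hyperbolic pairs $(e_i,f_i)$, and of $\langle1\rangle$ if $m$ is odd. Put $v_1=e_1+f_1$, so that $q(v_1)=1$. The orthogonal complements of $v_1$ and of $\{e_1,f_1\}$ have maximal Witt index. Hence the stabilizers of $v_1$ and of $(e_1,f_1)$ are the split groups $G_{m-1}$ and $G_{m-2}$.

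Over $K_s$, the group $G_m$ is transitive on the vectors with $q=1$ and on hyperbolic pairs. For $\O_m$ this is Witt's theorem. It follows for $\SO_m$ because the stabilizers in $\O_m$ contain a reflection, and then for $\Spin_m$ because $\Spin_m(K_s)\to\SO_m(K_s)$ is onto.

There is a central homomorphism $z:\Mu_4\to G_m$ such that $z(\lambda)$ acts on $V$ as the scalar $\lambda^2$. For $\O_m$ and $\SO_m$ this is clear. For $\Spin_m$ take, in the Clifford algebra,
$$z(\lambda)=\prod_{i=1}^{m/2}(\lambda e_if_i+\lambda^{-1}f_ie_i).$$
This element multiplies $e_i$ by $\lambda^2$ and $f_i$ by $\lambda^{-2}=\lambda^2$, and so it commutes with the even Clifford algebra. Define
$$j:\Mu_4\times G_{m-1}\to G_m,\quad (\lambda,h)\mapsto z(\lambda)h,$$
and let $i:G_{m-2}\to G_m$ be the inclusion. Except for $\Spin_m$ with $m/2$ odd, we have $z(-1)=1$, and then $j$ is the squaring map followed by the inclusion of $\Z/2\times G_{m-1}$.

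A $G_m$-torsor $T$ over $K$ twists $V$ into a quadratic space $V_T$, whose form we still call $q$. The automorphism group of $T$ is $\O(V_T)$, $\SO(V_T)$ or $\Spin(V_T)$, according to the case.

\begin{lem}\label{lem:dict}
There are bijections, natural in $K$,
\begin{itemize}
\item[(i)] between $H^1(K,G_{m-2})$ and the isomorphism classes of triples $(T,e,f)$, where $T$ is a $G_m$-torsor and $(e,f)$ is a hyperbolic pair in $V_T$;
\item[(ii)] between $H^1(K,\Mu_4\times G_{m-1})$ and the pairs $(T,v)$, where $T$ is a $G_m$-torsor and $v\in V_T$ is anisotropic, taken up to isomorphism and up to $v\mapsto\lambda^2v$ for $\lambda\in K^\times$.
\end{itemize}
The maps induced by $i$ and $j$ forget the vectors.
\end{lem}

\begin{proof}
We recall the usual reduction of the structure group. Let a smooth group $\Gamma$ act on a variety $X$, transitively on $K_s$-points, and let $x_1\in X(k)$ have smooth stabilizer $S$. Then $S$-torsors over $K$ correspond to pairs $(T,x)$, with $T$ a $\Gamma$-torsor and $x$ a $K$-point of the twist $X_T$. Indeed, $x$ is an equivariant map $T\to X$, whose fibre over $x_1$ is an $S$-torsor, and extension of the structure group is the inverse construction.

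For (i), let $G_m$ act on hyperbolic pairs. For (ii), let $G_m\times\Gm$ act on anisotropic vectors by $(g,\lambda)v=\lambda^{-2}gv$. This action is transitive over $K_s$, where fourth roots exist. If $gv_1=\lambda^2v_1$ then $\lambda^4=1$, so $(\lambda,h)\mapsto(z(\lambda)h,\lambda)$ identifies $\Mu_4\times G_{m-1}$ with the stabilizer of $v_1$. Finally, a $\Gm$-torsor over $K$ is trivial by Hilbert's Theorem 90, and its automorphisms $\lambda\in K^\times$ account for the rescaling.
\end{proof}

\subsection{The exact sequences for $\O_n$, $\SO_{2n}$ and $\Spin_{2n}$}

By Corollary \ref{coro:mu4} we may identify $\Inv(\Z/2\times G_{m-1})$ with $\Inv(\Mu_4\times G_{m-1})$. By Lemma \ref{lem:dict} we may write its elements as functions $a(T,v)$. For $a$ in this algebra and a triple $(T,e,f)$ over $K$, set
$$r(a)(T,e,f)=\partial\,a(T,e+sf)\in H^*(K).$$
This makes sense because $q(e+sf)=s$ is nonzero in $K((s))$. The formula is natural in $K$ by (2), so it defines an invariant $r(a)$ of $G_{m-2}$. The map $r$ is $H^*(k)$-linear and lowers degrees by one.

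\begin{thm}\label{thm:main}
The sequence
$$\begin{CD}
0 @>>> \Inv(G_m) @>j^*>> \Inv(\Z/2\times G_{m-1}) @>r>> \Inv(G_{m-2})
\end{CD}$$
is exact, and the image of $r$ contains that of $i^*:\Inv(G_m)\to\Inv(G_{m-2})$.
\end{thm}

\begin{proof}
{\em Step 1.} For $c\in\Inv(G_m)$ we have $(j^*c)(T,v)=c(T)$. Every $V_T$ contains an anisotropic vector, so $j^*$ is injective. Let $\theta$ be the invariant $\theta(T,v)=(q(v))$. By (1),
$$r(j^*c)(T,e,f)=\partial\, c(T)=0,\qquad r(\theta\cdot j^*c)(T,e,f)=\partial\big((s)\,c(T)\big)=c(T).$$
Thus $rj^*=0$ and $r(\theta\cdot j^*c)=i^*c$, which proves the last assertion.

From now on let $a$ satisfy $r(a)=0$. It remains to show that $a(T,v)$ is independent of $v$: then $c(T)=a(T,v)$ defines an invariant of $G_m$ with $j^*c=a$.

\smallskip
\noindent{\em Step 2.} Let $T$ be a torsor over a field $E$, and let $u,d\in V_T$ with $q(u)\ne0$. We claim that
$$a(T,u+sd)=a(T,u)\quad\text{over } E((s)).\eqno(\dagger)$$
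Write $q(u+sd)=\lambda^4q(u)$ with $\lambda\in1+sE[[s]]$, and put $u'=\lambda^{-2}(u+sd)$. Then $q(u')=q(u)$ and $u'\equiv u$ modulo $s$. The product $q(u+u')q(u)$ has constant term $4q(u)^2$, so it is a nonzero square. Therefore the rotation $\tau_{u+u'}\tau_u$, which takes $u$ to $u'$, has trivial spinor norm. In all three cases it is thus induced by an automorphism of $T$ over $E((s))$. Hence $a(T,u+sd)=a(T,u')=a(T,u)$.

\smallskip
\noindent{\em Step 3.} Let $T$ be a torsor over $K$, and let $v,w\in V_T$ be anisotropic vectors which span a nondegenerate plane. Put $d=w-v$. We apply Lemma \ref{lem:line} to
$$\Delta(x)=q(v+xd),\qquad \phi(y)=a(T,v+yd).$$
Condition (a) is $(\dagger)$. For (b), let $y\in E$ be a root of $\Delta$. Then $e=v+yd$ is isotropic and $e,d$ is a basis of the plane over $E$. As the plane is nondegenerate, $e$ is part of a hyperbolic pair $(e,f)$ in it, and $d=\alpha e+\beta f$ with $\alpha\in E$ and $\beta\in E^\times$. Hence
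$$e+sd=(1+\alpha s)(e+s'f),\qquad s'=\frac{\beta s}{1+\alpha s}.$$
The factor $1+\alpha s$ is a square, so $\phi(y+s)=a(T,e+s'f)$. This is the image of $a(T,e+sf)$ under the $E$-automorphism $s\mapsto s'$ of $E((s))$, which preserves residues by (2). So
$$\partial\phi(y+s)=r(a)(T,e,f)=0.$$
The lemma gives $\phi(0)=\phi(1)$, that is, $a(T,v)=a(T,w)$.

\smallskip
\noindent{\em Step 4.} Now let $v,w\in V_T$ be any two anisotropic vectors. Let $\xi$ be the generic vector of $V_T$, defined over $F=K(x_1,\dots,x_m)$; it is anisotropic. Since $m\ge2$, the space $v^\perp$ contains an anisotropic vector, so the polynomial $4q(v)q(\xi)-b(v,\xi)^2$ is nonzero. In other words $v$ and $\xi$ span a nondegenerate plane, and the same holds for $w$ and $\xi$. Step 3, applied over $F$, gives
$$a(T,v)=a(T,\xi)=a(T,w)\quad\text{in } H^*(F).$$
By (1), $H^*(K)$ injects into $H^*(F)$, so $a(T,v)=a(T,w)$ over $K$.
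\end{proof}

\end{document}
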